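\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}
\newtheorem{RK}{Remark}
\numberwithin{equation}{section}

\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title[Conformally compact Einstein--scalar manifolds]{A rigidity theorem for conformally compact Einstein--scalar manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a positive solution of the Riemannian Einstein--scalar field equations with round conformal infinity and constant source is rotationally symmetric, and is determined by the source, when the potential is monotone and subcritical. The source may be arbitrarily large, and the topology is not prescribed.
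\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of results}

Let $X$ be the interior of a compact, connected, orientable manifold with boundary, of dimension $n+1\ge 3$. A Riemannian metric $g$ and a function $\phi$ on $X$ solve the Einstein--scalar equations with potential $V$ if they are critical for $\int (R-|\nabla\phi|^2-2V(\phi))$. With $U=-\frac{2}{n-1}V$, the equations read
\begin{equation}\label{ES}
Ric[g]=d\phi\otimes d\phi-U(\phi)\,g,\qquad \Delta\phi=-\frac{n-1}{2}\,U'(\phi).
\end{equation}
We take $g$, $\phi$ and $U$ smooth, and we assume
$$
U(0)=n,\qquad U'(0)=0,\qquad m^2:=V''(0)=-s(n-s),\quad 0<s<\frac n2 .
$$
When $\phi\equiv 0$, the system reduces to the Einstein equation $Ric[g]=-ng$. In the AdS/CFT correspondence \cite{Wi}, a conformally compact solution with $\phi\not\equiv 0$ describes a conformal field theory deformed by a relevant operator. The leading coefficient of $\phi$ at infinity, called the source, is the coupling constant of the deformation.

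\begin{defi}\label{def}
A solution $(X,g,\phi)$ has round conformal infinity and constant source $j>0$ if $\partial X=\Sn$ and, on a collar $(0,\epsilon)\times \Sn$ of the boundary,
$$
g=x^{-2}(dx^2+h_x),\qquad \phi=x^s\chi ,
$$
where $(x\partial_x)^k\nabla_{\Sn}^l(h_x-g_{\Sn})$ and $(x\partial_x)^k\nabla_{\Sn}^l(\chi-j)$ tend to zero uniformly as $x\to 0$, for $k+l\le 3$.
\end{defi}

These boundary data are invariant under $O(n+1)$. We study the following question: must the solution inherit this symmetry, and is it determined by $j$? In the physics literature the symmetry is taken as an ansatz, which turns \eqref{ES} into a system of ordinary differential equations. This is how holographic renormalization group flows on the sphere and their free energies are computed; see for example \cite{FP,GKNW1,GKNW2}. One would like to know that the ansatz misses no solution.

The question cannot be decided by expanding at the boundary. In the expansions of \cite{dHSS}, the coefficient of $x^{n-s}$ in $\phi$ and the trace-free part of the coefficient of $x^n$ in $h_x$ depend on the whole solution, and they are not known in advance to be invariant. Moving planes, which give symmetry for scalar equations on a fixed background \cite{GNN}, are not available when the metric is one of the unknowns.

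Our answer applies to the following class of potentials. We say that $U$ is \emph{subcritical} on $(0,\phi_*)$, where $0<\phi_*\le\infty$, if on this interval
\begin{equation}\label{sub}
U'>0\qquad\text{and}\qquad Z''\le \frac{n-1}{4n}\,Z,\quad\text{where } Z=U^{\frac{n-1}{2(n+1)}} .
\end{equation}
The exponent is the reciprocal of the critical Sobolev exponent of $X$. Equality holds for the potential of a free conformally coupled field, written in the Einstein frame. Our main result is the following.

\begin{theo}\label{main}
Let $U$ be subcritical on $(0,\phi_*)$. Let $(X,g,\phi)$ be a solution of \eqref{ES} with round conformal infinity and constant source $j>0$, such that $0<\phi<\phi_*$. Then:
\begin{enumerate}
\item $X$ is diffeomorphic to $\R^{n+1}$, and in geodesic polar coordinates about some point,
$$
g=dr^2+a(r)^2g_{\Sn},\qquad \phi=\phi(r),
$$
with $\phi(r)$ strictly decreasing.
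\item Any two such solutions with the same source differ by an isometry that preserves the scalar field.
\end{enumerate}
\end{theo}

The theorem covers massive fields and the usual quartic potentials.

\begin{coro}\label{cor}
Let
$$
V=-\frac{n(n-1)}2+\frac12m^2\phi^2+c\,\phi^4,\qquad -\frac{n^2-1}{4}\le m^2<0,\quad c\ge 0 .
$$
For each $j>0$ there is, up to isometry, at most one solution with $\phi>0$, round conformal infinity and constant source $j$, and it is rotationally symmetric.
\end{coro}

To place these statements, we recall what is known without the scalar field.

\begin{atheorem}[\cite{AD,Q,DJ,LQS}]\label{thmA}
A smooth conformally compact Einstein manifold whose conformal infinity is the round sphere is isometric to hyperbolic space.
\end{atheorem}

Andersson and Dahl \cite{AD} treated spin manifolds. Qing \cite{Q} compactified the metric by an eigenfunction of Lee \cite{Lee} and applied the positive mass theorem. Dutta and Javaheri \cite{DJ} and Li, Qing and Shi \cite{LQS} used volume comparison. These arguments rely on the bound $Ric\ge -ng$, which fails at every point of the manifolds in Theorem \ref{main}. We know of no earlier theorem of this kind with a nonzero source.

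We follow Qing in looking for a conformal metric of nonnegative scalar curvature. The idea of taking the conformal factor to be a function of the field, and of getting the sign of the scalar curvature from a gradient bound, comes from work on static black holes and stars by Bunting and Masood-ul-Alam \cite{BM}, Beig and Simon \cite{BS}, and Lindblom and Masood-ul-Alam \cite{LM}. For stars, the gradient is compared with that of a spherical reference solution. We use no reference solution. Instead we show that the maximum of $|\nabla\phi|^2$ on the level sets of $\phi$ satisfies a differential inequality, and we build the conformal factor from this maximum. A monotone quantity then shows that any strictness in the inequality would produce a manifold of negative mass.

The one deep external ingredient is the positive mass theorem. It is classical if $n+1\le 7$ or if $X$ is spin. In the other cases we rely on the preprint \cite{BW}.

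Section \ref{prelim} collects facts on level sets, conformal metrics and mass. Section \ref{rigid} contains the differential inequality and the proofs of Theorem \ref{main} and Corollary \ref{cor}.

\section{Preliminaries}\label{prelim}

From now on $U$ is subcritical on $(0,\phi_*)$. Unless we say otherwise, $(X,g,\phi)$ is either one solution as in Theorem \ref{main}, or the disjoint union of two such solutions with the same source. The second case is needed only for uniqueness. We put
$$
w=|\nabla\phi|^2,\qquad T=\max_X\phi<\phi_*,\qquad \lambda(t)=(t/j)^{1/s}.
$$
For $0<t\le T$, the sets $\Sigma_t=\{\phi=t\}$ and $X_t=\{\phi\ge t\}$ are compact. Note that $U(\phi)>n$ and $\Delta\phi<0$ on $X$.

\subsection{Level sets of the scalar field}

At a point where $w>0$, let $\nu=-\nabla\phi/\sqrt w$. Let $A$ be the second fundamental form of the level set with respect to $\nu$, let $A^\circ$ be its trace-free part, and let $\cH=\frac1n\operatorname{tr}A$. Mean curvatures are always normalized in this way. The Gauss equation and \eqref{ES} give
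\begin{equation}\label{gauss}
\cH^2=\frac{R_{\Sigma_t}+|A^\circ|^2}{n(n-1)}+\frac{w}{n(n-1)}+\frac Un .
\end{equation}
Let $\partial_t$ denote the derivative along $\nabla\phi/w$. Since $\partial_tw=2\nabla^2\phi(\nu,\nu)$ and $\Delta\phi=\nabla^2\phi(\nu,\nu)-n\cH\sqrt w$, we have
\begin{equation}\label{meancurv}
\cH=\frac{\partial_tw+(n-1)U'}{2n\sqrt w}.
\end{equation}
As $t$ decreases, the level sets move with normal speed $w^{-1/2}$. The variation formula for the mean curvature gives
\begin{equation}\label{var}
-n\sqrt w\,\partial_t\cH=-\sqrt w\,\Delta_{\Sigma_t}(w^{-1/2})-|A|^2-(w-U).
\end{equation}

\begin{lemm}\label{asym}
For small $t$, the part of $\Sigma_t$ in each component of $X$ is a smooth sphere which cuts off a collar. As $t\to 0$, the metric $\lambda(t)^2g|_{\Sigma_t}$ on this sphere tends to $g_{\Sn}$ in $C^2$, and $\cH\to 1$, $w\to0$ uniformly.
\end{lemm}

\begin{proof}
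Put $\sigma=\log x$. Then $g=d\sigma^2+e^{-2\sigma}h_x$ and
$$
\log\lambda(\phi)=\sigma+\frac1s\log\frac{\chi}{j}.
$$
The last term tends to zero in $C^3$ on the cylinder as $\sigma\to-\infty$. So for small $t$ the level set is a graph $\sigma=\log\lambda(t)+f_t$ over $\Sn$, with $\|f_t\|_{C^3}\to0$. Its rescaled metric is $\lambda^2df_t^2+e^{-2f_t}h_x$, which tends to $g_{\Sn}$ in $C^2$. Measured with $g$, the gradient of $\log\lambda(\phi)$ is $\partial_\sigma+o(1)$ and its Hessian is $d\sigma^2-g+o(1)$. Hence $\cH\to1$ and $w=(1+o(1))s^2\phi^2$.
\end{proof}

The basic object of the paper is the function
$$
F(t)=\max_{\Sigma_t}w,\qquad 0<t<T .
$$

\begin{lemm}\label{envelope}
The function $F$ is positive and locally semiconvex. As $t\to T$ we have $F(t)\to0$ and
\begin{equation}\label{top}
F(t)\ge\Big(\frac{n-1}{n+1}U'(T)-o(1)\Big)(T-t).
\end{equation}
In particular, there are points $t_k\to T$ at which $F$ is differentiable and
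\begin{equation}\label{tk}
\limsup_{k\to\infty} F'(t_k)\le-\frac{n-1}{n+1}U'(T).
\end{equation}
\end{lemm}

\begin{proof}
Choose a small ball in $\{\phi>t\}$ whose boundary touches $\Sigma_t$. Since $\phi$ is superharmonic, Hopf's lemma gives $F(t)>0$.

By compactness, $F$ is upper semicontinuous. Let $w=F(t)$ at $\xi\in\Sigma_t$, and let $\gamma$ be the integral curve of $\nabla\phi/w$ with $\gamma(t)=\xi$. The smooth function $w\circ\gamma$ touches $F$ from below at $t$, so $F$ is continuous. When $t$ ranges over a compact interval, the points $\xi$ stay in a compact subset of $\{w>0\}$. The functions $w\circ\gamma$ then have uniform $C^2$ bounds on intervals of fixed length. This proves local semiconvexity.

As $w=0$ on $\Sigma_T$, we have $F(t)\to0$ when $t\to T$. At a point of $\Sigma_T$, the tensor $-\nabla^2\phi$ has trace $\frac{n-1}2U'(T)$, so it has an eigenvalue $\mu\ge\frac{n-1}{2(n+1)}U'(T)$. Along the geodesic in the corresponding direction, with arclength $\ell$,
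$$
T-\phi=\tfrac12\mu\ell^2+O(\ell^3),\qquad w=\mu^2\ell^2+O(\ell^3).
$$
This gives \eqref{top}. If no sequence satisfied \eqref{tk}, integrating $F'$ up to $T$ would contradict \eqref{top}.
\end{proof}

\subsection{Conformal metrics built from the scalar field}

Given a function $z(t)$, let $u(t)>0$ solve $u'=-zu$, and put $\hat g=u(\phi)^{-2}g$. Set
$$
z_0=\frac{(n+1)U}{n(n-1)U'}=\frac{Z}{2nZ'},\qquad Q=n(n-1)U'\,(z-z_0).
$$
We have $R[g]=w-(n+1)U$ and $R[\hat g]=u^2R[g]+2nu\Delta u-n(n+1)|\nabla u|^2$. Therefore
\begin{equation}\label{scal}
u^{-2}R[\hat g]=Q+w\big(1-2nz'-n(n-1)z^2\big).
\end{equation}
The mean curvature of $\Sigma_t$ in the metric $\hat g$ is
\begin{equation}\label{hatH}
\hat\cH=u\,(\cH-z\sqrt w).
\end{equation}
For a function $G(t)\ge0$, we consider the Riccati equation
\begin{equation}\label{ric}
2nz'=1-n(n-1)z^2+GQ .
\end{equation}
If $G$ is continuous and $z$ solves \eqref{ric}, then \eqref{scal} becomes
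\begin{equation}\label{scal2}
R[\hat g]=u^2Q\,(1-Gw).
\end{equation}
The next lemma shows the role of subcriticality.

\begin{lemm}\label{barrier}
We have $z_0>1/\sqrt{n(n-1)}$ on $(0,T]$. If $G$ is bounded and measurable on $[\tau,T]$, where $\tau>0$, and $z$ is a Lipschitz solution of \eqref{ric} with $z(T)=z_0(T)$, then $z\ge z_0$ and $Q\ge0$ on $[\tau,T]$.
\end{lemm}

\begin{proof}
By \eqref{sub}, the function $\frac{n-1}{4n}Z^2-Z'^2$ is nondecreasing, and it is positive at $0$. This is the first claim. By \eqref{sub} again,
$$
2nz_0'=1-\frac{ZZ''}{Z'^2}\ge1-n(n-1)z_0^2 .
$$
Hence $(z-z_0)'\le B\,(z-z_0)$ for a bounded function $B$. Since $z-z_0$ vanishes at $T$, it is nonnegative for $t\le T$.
\end{proof}

\subsection{Fill-ins of almost round spheres}

We use the positive mass theorem in the following form.

\begin{atheorem}[Miao \cite{Miao}]\label{pmt}
Let an orientable asymptotically flat manifold of dimension at least $3$ be obtained by gluing a compact region to an exterior region along isometric boundaries. Suppose that both pieces are smooth and have nonnegative scalar curvature. Suppose also that, for the normal pointing to infinity, the mean curvature of the interface in the compact region is at least its mean curvature in the exterior region. Then the ADM mass is nonnegative.
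\end{atheorem}

Miao reduces this statement to the smooth positive mass theorem. The latter is proved in \cite{SY,Sch} up to dimension seven, in \cite{Wi2,Bar} for spin manifolds, and in \cite{BW} in general. The following consequence is of a well-known type (compare \cite{ST,SWWZ}).

\begin{lemm}\label{fill}
For every $\kappa>0$ there is $\delta>0$ with the following property. If $\|h-g_{\Sn}\|_{C^2}<\delta$, then no compact orientable manifold with nonnegative scalar curvature has boundary $(\Sn,h)$ with mean curvature at least $1+\kappa$.
\end{lemm}

\begin{proof}
Choose a smooth, positive, nonincreasing function $\mu$ on $[1,\infty)$ with $\mu(1)=\kappa$, with $\mu'<0$ on $[1,2]$, and constant on $[3,\infty)$. The metric
$$
\frac{db^2}{1+\mu(b)b^{1-n}}+b^2g_{\Sn}\qquad\text{on } [1,\infty)\times\Sn
$$
has scalar curvature $-n\mu'(b)b^{-n}\geq 0$. For $b\ge3$ it is a Schwarzschild metric of negative mass. Replace $g_{\Sn}$ by $g_{\Sn}+\zeta(b)(h-g_{\Sn})$, where $\zeta$ is a fixed cutoff, equal to $1$ near $b=1$ and to $0$ for $b\ge2$. If $\delta$ is small, the scalar curvature stays nonnegative. The inner boundary is now $(\Sn,h)$, with mean curvature $\sqrt{1+\kappa}<1+\kappa$. Gluing in a compact manifold as in the statement would contradict Theorem \ref{pmt}.
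\end{proof}

\section{The rigidity result}\label{rigid}

We first attach to $F$ the quantities that describe a rotationally symmetric solution. Put
$$
r=\int_t^T\frac{d\tau}{\sqrt{F(\tau)}},\qquad
H=\frac{F'+(n-1)U'}{2n\sqrt F},
$$
$$
P=\frac{F}{n(n-1)}+\frac Un,\qquad K=H^2-P .
$$
The integral converges by \eqref{top}, and $P\ge1$. For a symmetric solution, $r$ is the distance to the center, and $H$ and $K$ are the mean curvature and the sectional curvature of the distance spheres.

A dot denotes $d/dr=-\sqrt F\,d/dt$. The functions $F$ and $P$ are locally Lipschitz, and almost everywhere
\begin{equation}\label{dots}
\frac{d}{dr}\sqrt F=-nH\sqrt F+\frac{n-1}2U',\qquad \dot P=-\frac{2HF}{n-1}.
\end{equation}
By Lemma \ref{envelope}, $H$ has locally bounded variation as a function of $r$, and the singular part of its derivative is nonpositive. We write $dH$, $dK$, and so on for distributional derivatives in $r$, and keep the dot for derivatives almost everywhere. At the countably many jumps of $H$, pointwise inequalities are understood for both one-sided limits.

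\begin{theo}\label{profile}
Almost everywhere on $(0,T)$,
\begin{equation}\label{S}
S:=-\dot H-K-\frac{F}{n-1}\ge0 .
\end{equation}
As $t\to0$, we have $F\to0$, $K\to0$ and $K\ge(1-o(1))\lambda(t)^2$. Moreover, on all of $(0,T)$,
\begin{equation}\label{K}
H>\sqrt P\qquad\text{and}\qquad d\log K\le-2H\,dr .
\end{equation}
\end{theo}

\begin{proof}
There are three steps.

\medskip
{\it Step 1. The differential inequality.}
Let $t$ be a point at which $F$ is twice differentiable, and take $\xi$ and $\gamma$ as in the proof of Lemma \ref{envelope}. Then $F'=(w\circ\gamma)'$ and $F''\ge(w\circ\gamma)''$ at $t$. By \eqref{meancurv},
\begin{equation}\label{touch}
H(t)=\cH(\xi),\qquad H'(t)\ge\partial_t\cH(\xi).
\end{equation}
The restriction of $w^{-1/2}$ to $\Sigma_t$ has a minimum at $\xi$, and $|A|^2\ge n\cH^2$. Thus \eqref{var} gives
$$
\dot H\le-H^2-\frac{F-U}{n}=-K-\frac F{n-1}.
$$

\medskip
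{\it Step 2. Behavior at infinity.}
By Lemma \ref{asym} and \eqref{touch}, we have $F\to0$, $H\to1$ and $P\to1$ as $t\to0$. By \eqref{gauss},
$$
K(t)\ge \frac{R_{\Sigma_t}(\xi)}{n(n-1)}=(1+o(1))\lambda(t)^2 .
$$
In particular $H>\sqrt P$ for small $t$.

\medskip
{\it Step 3. Propagation inward.}
Let $(0,t_*)$ be the largest interval of this form on which $H>\sqrt P$. From \eqref{dots} and \eqref{S},
$$
\dot K=-2HK-2HS .
$$
On $(0,t_*)$ the singular part of $dK$ is nonpositive, because $H>0$. So the second inequality in \eqref{K} holds there, and $K$ is nondecreasing in $t$. If $t_*<T$, it follows that $H(t_*-)>\sqrt{P(t_*)}$. Semiconvexity gives $H(t_*+)\ge H(t_*-)$, so $H>\sqrt P$ on a larger interval. Hence $t_*=T$.
\end{proof}

We record two consequences. Since $H\ge1$, \eqref{K} shows that $K$ decays at least like $e^{-2r}$, so
\begin{equation}\label{intK}
\int_{\{t\le\tau\}}\sqrt K\,dr<\infty\qquad\text{for each }\tau\in(0,T).
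\end{equation}
Since $K$ is nondecreasing in $t$ and $P$ is bounded, there is $c_\tau>0$ with
\begin{equation}\label{gap}
2\sqrt P\,(H-\sqrt P)\ge c_\tau\qquad\text{on }[\tau,T).
\end{equation}

\bigskip
\noindent{\bf Proof of Theorem \ref{main}.}
Steps 1--3 apply both to one solution and to the union of two.

\medskip
{\it Step 1. A monotone quantity.}
Let $z\ge z_0$ solve \eqref{ric} with $G=1/F$ on some interval. Put
$$
y=z\sqrt F>0,\qquad \eta=H-y,\qquad M=\eta^2-K=y^2-2Hy+P .
$$

\begin{lemm}\label{mono}
The singular part of $dM$ is nonnegative, and almost everywhere
\begin{equation}\label{Mdot}
\dot M=-\big(2H+(n-1)\eta\big)M+2yS .
\end{equation}
\end{lemm}

\begin{proof}
The functions $y$ and $P$ are locally Lipschitz, so the singular part of $dM$ is $-2y$ times that of $dH$. From \eqref{ric} and \eqref{dots},
\begin{align*}
\dot y&=\frac{n-1}2y^2-nHy-\frac F{2n}+\frac{(n+1)U}{2n}\\
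&=\frac{n+1}2M+y\eta-\frac F{n-1}.
\end{align*}
We insert this, together with \eqref{dots} and \eqref{S}, into $\dot M=-2\eta\dot y-2y\dot H+\dot P$. The terms with $F/(n-1)$ cancel, and we are left with
$$
\dot M=-(n+1)\eta M-2y(\eta^2-K)+2yS .
$$
This is \eqref{Mdot}.
\end{proof}

We will use the lemma as follows. As long as $y<\sqrt P$, we have $\eta>0$ by \eqref{K}. So, as $t$ decreases, a bound $M\ge-\epsilon$ with $\epsilon\ge0$ is preserved, and so is the bound $M>0$. On the other hand, if $y=\sqrt P$ at a point of $[\tau,T)$, then $M\le-c_\tau$ there by \eqref{gap}. We conclude:
\begin{equation}\label{trap}
\begin{gathered}
\text{if $0\le\epsilon<c_\tau$, the pair of conditions $y<\sqrt P$, $M\ge-\epsilon$}\\
\text{is preserved as $t$ decreases to $\tau$.}
\end{gathered}
\end{equation}
In particular, a solution of \eqref{ric} that stays above $z_0$ cannot blow up in this range.

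\medskip
{\it Step 2. Construction of the conformal factor.}
The coefficient $1/F$ is singular at $T$, so we cut it off. With $t_k$ as in Lemma \ref{envelope}, let
$$
G_k=0\ \text{ on }(t_k,T],\qquad G_k=1/F\ \text{ on }(0,t_k].
$$
Let $z_k$ solve \eqref{ric} with $G=G_k$ and $z_k(T)=z_0(T)$. Let $\bar z$ be the solution with $G=0$ and the same value at $T$; it exists near $T$. By Lemma \ref{barrier}, $z_k\ge z_0$ wherever $z_k$ is defined. Hence $z_k\le\bar z$ near $T$, by comparison in \eqref{ric}. Write $y_k$ and $M_k$ for the quantities of Step 1 on $t\le t_k$.

As $k\to\infty$, we have $z_k(t_k)\to z_0(T)$ and $y_k(t_k)\to0$. Also
$$
2Hy_k=\frac{z_k}n\big(F'+(n-1)U'\big).
$$
So \eqref{tk} gives
$$
\liminf_{k\to\infty}M_k(t_k)\ge\frac{U(T)}n-\frac{n-1}{n+1}z_0(T)U'(T)=0 .
$$
Fix $\tau\in(0,T)$. By \eqref{trap}, for large $k$ the function $z_k$ exists on $[\tau,T]$, and on $[\tau,t_k]$ it satisfies
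$$
y_k<\sqrt P,\qquad M_k\ge-o(1).
$$
A subsequence therefore converges, locally uniformly on $(0,T)$, to a $C^1$ solution $z$ of \eqref{ric} with $G=1/F$. This solution is bounded near $T$ and satisfies
\begin{equation}\label{limit}
z\ge z_0,\qquad M\ge0,\qquad y<\sqrt P\qquad\text{on }(0,T).
\end{equation}
The last inequality is strict by \eqref{gap}.

\medskip
{\it Step 3. Mean curvature near infinity.}

\begin{lemm}\label{bdry}
Let $\tilde z\ge z_0$ solve \eqref{ric} with $G=1/F$ on $(0,\tau]$, and suppose that the associated quantities satisfy $y<\sqrt P$ and $M\ge0$ there. Then
$$
\liminf_{t\to0}\ \min_{\Sigma_t}\ \frac{\cH-\tilde z\sqrt w}{\lambda(t)}\ge1 .
$$
If $M>0$ on $(0,\tau]$, the inequality is strict.
\end{lemm}

\begin{proof}
Suppose first that $M>0$. By Lemma \ref{mono} and \eqref{K},
$$
d\log\frac MK\ge-(n-1)\eta\,dr,\qquad \eta=\sqrt{K+M}.
$$
Where $M\le K$, we have $\eta\le\sqrt{2K}$. So \eqref{intK} shows that $\log\min(M/K,1)$ is bounded below. Thus in all cases
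$$
\eta\ge\sqrt{(1+\kappa)K}
$$
for a constant $\kappa\ge0$, which is positive if $M>0$.

Now let $t$ be small. Then $y\ge z_0\sqrt F\ge F$, because $z_0\to\infty$ and $F\to0$. At a point of $\Sigma_t$, write $w=\theta^2F$ with $0<\theta\le1$. By Lemma \ref{asym}, $\cH$ and $R_{\Sigma_t}$ are positive, and \eqref{gauss} gives
$$
\cH^2\ge P-\frac{(1-\theta^2)F}{n(n-1)}\ge P-(1-\theta)F .
$$
As $P\ge1$, it follows that $\cH\ge\sqrt P-(1-\theta)y$. Since $H-\sqrt P\le K/2$,
$$
\cH-\tilde z\sqrt w=\cH-\theta y\ge\sqrt P-y\ge\eta-\frac K2\ge\sqrt K\Big(\sqrt{1+\kappa}-\frac{\sqrt K}2\Big).
$$
The lemma now follows from the behavior of $K$ in Theorem \ref{profile}.
\end{proof}

In Steps 4 and 5, $X$ is a single solution.

\medskip
{\it Step 4. The function $M$ of \eqref{limit} vanishes identically.}
Otherwise $M(\tau)>0$ at some point $\tau$ where $F$ is differentiable. Fix $k$ so large that $t_k>\tau$, $M_k(\tau)>0$ and $y_k(\tau)<\sqrt{P(\tau)}$. By Step 1, $z_k$ extends to $(0,T]$, with $M_k>0$ and $y_k<\sqrt P$ on $(0,\tau]$. By Lemma \ref{bdry}, there is $\kappa>0$ such that
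\begin{equation}\label{gain}
\cH-z_k\sqrt w>(1+\kappa)\lambda(t)\qquad\text{on }\Sigma_t
\end{equation}
for all small $t$. Fix such a $t$ for which $\lambda(t)^2g|_{\Sigma_t}$ is within the distance $\delta$ of Lemma \ref{fill} from the round metric.

On $[t,T]$, approximate $G_k$ in $L^1$ by smooth functions $G$ with $0\le G\le G_k$. The corresponding smooth solutions of \eqref{ric} with value $z_0(T)$ at $T$ converge uniformly to $z_k$. Choose one for which \eqref{gain} still holds, and normalize its conformal factor by $u(t)=1/\lambda(t)$.

We have $Q\ge0$ by Lemma \ref{barrier}, and $Gw\le1$ on $X_t$ by the definition of $F$. So \eqref{scal2} shows that $\hat g$ has nonnegative scalar curvature on $X_t$. Its boundary metric is $\lambda(t)^2g|_{\Sigma_t}$, and its mean curvature exceeds $1+\kappa$ by \eqref{hatH}. This contradicts Lemma \ref{fill}.

\medskip
{\it Step 5. Rotational symmetry.}
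Since $M\equiv0$, the function $H=(y^2+P)/(2y)$ is locally Lipschitz, and \eqref{Mdot} gives $S=0$ almost everywhere. Write $L=-\frac{n-1}2U'$, so that $\Delta\phi=L(\phi)$. In terms of $F$, the equation $S=0$ is
\begin{equation}\label{ode}
\frac12FF''+\frac12F'L=\frac{F'^2}4+\frac1n\Big(L-\frac{F'}2\Big)^2+F(F-U)+L'F .
\end{equation}
In particular $F$ is smooth on $(0,T)$.

Consider $v=w-F(\phi)\le0$ on the open set $X^*=\{\phi<T\}$. Where $w>0$, put
$$
\alpha=\nabla^2\phi(\nu,\nu)=\frac{F'}2+\frac{\langle\nabla v,\nabla\phi\rangle}{2w}.
$$
The Bochner formula and \eqref{ES} give
$$
\frac12\Delta w\ge\alpha^2+\frac{(L-\alpha)^2}n+w|A^\circ|^2+w(w-U)+L'w .
$$
Subtracting $\frac12\Delta F(\phi)=\frac12F''w+\frac12F'L$ and using \eqref{ode}, we obtain
\begin{equation}\label{smp}
\frac12\Delta v\ge w|A^\circ|^2-C\big(|v|+|\nabla v|\big),
\end{equation}
with $C$ locally bounded on $X^*\cap\{w>0\}$. The set $\{v=0\}$ meets every level set in $X^*$, and it lies in $\{w>0\}$. By the strong maximum principle it is open in $X^*$, and it is clearly closed there.

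The set $X^*$ is connected. Indeed, $\phi$ has no local minimum, so every component of $X^*$ reaches infinity, and $X$ has only one end. Hence $v\equiv0$, and \eqref{smp} gives $A^\circ\equiv0$.

Thus $r(\phi)$ has unit gradient on $X^*$, and its level sets are umbilic with mean curvature $H$. It follows that $X^*$ is a warped product $dr^2+a(r)^2h$ over $\Sn$, with $\dot a=Ha$. By Lemma \ref{asym}, constant multiples of $h$ converge in $C^2$ to a round metric. So $h$ has constant positive curvature, and we may take $h=g_{\Sn}$. Then $K=a^{-2}$ by \eqref{gauss}.

Finally, let $t\to T$. Since $z$ is bounded, $y\to0$. Hence $H=(y^2+P)/(2y)\to\infty$, so $K\to\infty$ and $a\to0$. The diameter of $\{t<\phi<T\}$ therefore tends to zero. The set $\Sigma_T$ has empty interior, because $\Delta\phi<0$. So it is a single point, and $r$ is the distance to this point. This proves (1).

\medskip
{\it Step 6. Uniqueness.}
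Let $X$ be the disjoint union of two solutions with the same source. Let $z$ be the function \eqref{limit} for this union, and let $u$ be its conformal factor. By (1), the $i$-th solution has the form
$$
g_i=d\ell^2+a_i(\ell)^2g_{\Sn},\qquad\phi=\phi_i(\ell).
$$
Let $T_i$ be the maximum of $\phi_i$. We put $q_i=|\nabla\phi_i|$ and $b_i=a_i/u$, and regard these also as functions of $t\in(0,T_i)$.

We claim that
\begin{equation}\label{beta}
\beta_i:=a_i\frac{d}{d\ell}\log b_i=a_i(\cH-zq_i)\equiv1 .
\end{equation}
Since $\cH\to1$, the function $a_i$ grows exponentially. So $\rho=\exp(-\int_\ell^\infty d\ell/a_i)$ is defined and increases from $0$ to $1$. Away from the center,
$$
\hat g=\omega^{\frac4{n-1}}(d\rho^2+\rho^2g_{\Sn}),\qquad \omega=(b_i/\rho)^{\frac{n-1}2},\qquad \frac{\rho\,\omega_\rho}{\omega}=\frac{n-1}2(\beta_i-1).
$$
By \eqref{scal2} and \eqref{limit}, $R[\hat g]\ge0$, which means that $\rho^n\omega_\rho$ is nonincreasing. At the center, $\omega$ is bounded and $\beta_i\to1$, because $z$ is bounded there. So $\rho^n\omega_\rho\to0$ as $\rho\to0$, and $\omega$ is nonincreasing. If $\omega$ were not constant, $\beta_i$ would stay below a number less than $1$ near $\rho=1$. But $a_i\lambda\to1$ by Lemma \ref{asym}, so $\liminf\beta_i\ge1$ by Lemma \ref{bdry}. Thus $\omega$ is constant. This proves \eqref{beta}, and it shows that $b_i$ is bounded.

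Substituting $\cH=1/a_i+zq_i$ into \eqref{gauss}, and using \eqref{beta} once more, we get
\begin{equation}\label{alg}
\Big(z^2-\frac1{n(n-1)}\Big)q_i^2+\frac{2z}u\,\frac{q_i}{b_i}=\frac Un,\qquad
-\frac{d}{dt}\frac{b_i^2}2=\frac{b_i}{u\,q_i}.
\end{equation}
The coefficient of $q_i^2$ is positive by Lemma \ref{barrier}, and the functions $z$ and $u$ are the same for $i=1,2$. So for each $t$, the first equation makes $q_i$, and hence also $b_i/q_i$, an increasing function of $b_i$ which does not depend on $i$. By the second equation, $|b_1^2-b_2^2|$ is nondecreasing as $t$ decreases. It tends to zero as $t\to0$, since the $b_i$ are bounded and $b_1/b_2=a_1/a_2\to1$.

Therefore $a_1=a_2$ and $q_1=q_2$ for $t<\min(T_1,T_2)$. As $a_i\to0$ exactly when $t\to T_i$, we have $T_1=T_2$. Since $g_i=q_i^{-2}dt^2+a_i^2g_{\Sn}$, the two solutions coincide. This proves (2). \qed

\begin{proof}[Proof of Corollary \ref{cor}]
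Let $\phi_*$ be the positive critical point of $V$ if $c>0$, and let $\phi_*=\infty$ if $c=0$. On $(0,\phi_*)$ we have $U'>0$, $U>n$, and
$$
U''\le-\frac{2m^2}{n-1}\le\frac{n+1}2 .
$$
Hence
$$
\frac{Z''}Z\le\frac{n-1}{2(n+1)}\,\frac{U''}U\le\frac{n-1}{4n},
$$
so $U$ is subcritical on $(0,\phi_*)$.

It remains to check that $\phi<\phi_*$ when $c>0$. At a maximum point $U'(\phi)\ge0$, so $\phi\le\phi_*$. The constant $\phi_*$ also solves the scalar equation, so the strong maximum principle makes the inequality strict. Theorem \ref{main} now applies.
\end{proof}

\begin{RK}
\begin{enumerate}
\item The same computation shows that $U$ is subcritical on every interval $(0,\phi_*)$ on which $V'<0$ and $V''\ge-\frac{n^2-1}4$. The lower bound on $V''$ is not necessary. For $n=3$, the potential $V=-3\cosh(\sqrt{2/3}\,\phi)$ satisfies \eqref{sub} on $(0,\infty)$.
\item Condition \eqref{sub} forces $m^2\ge-\frac{n^2-1}4$, that is, $s\le\frac{n-1}2$. Our argument says nothing about the remaining range $\frac{n-1}2<s<\frac n2$, about fields that change sign, or about several scalar fields. We do not know whether the second inequality in \eqref{sub} can be dropped in Theorem \ref{main}(1).
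\end{enumerate}
\end{RK}

\begin{thebibliography}{99}

\bibitem{AD} L. Andersson and M. Dahl, {\sl Scalar curvature rigidity for asymptotically locally hyperbolic manifolds}, Ann. Global Anal. Geom. 16 (1998), 1--27.

\bibitem{Bar} R. Bartnik, {\sl The mass of an asymptotically flat manifold}, Comm. Pure Appl. Math. 39 (1986), 661--693.

\bibitem{BS} R. Beig and W. Simon, {\sl On the uniqueness of static perfect-fluid solutions in general relativity}, Comm. Math. Phys. 144 (1992), 373--390.

\bibitem{BW} S. Brendle and Y. Wang, {\sl A dimension descent scheme for the positive mass theorem in arbitrary dimension}, preprint, 2026.

\bibitem{BM} G. Bunting and A. K. M. Masood-ul-Alam, {\sl Nonexistence of multiple black holes in asymptotically Euclidean static vacuum space-time}, Gen. Relativity Gravitation 19 (1987), 147--154.

\bibitem{DJ} S. Dutta and M. Javaheri, {\sl Rigidity of conformally compact manifolds with the round sphere as the conformal infinity}, Adv. Math. 224 (2010), 525--538.

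\bibitem{FP} D. Z. Freedman and S. S. Pufu, {\sl The holography of $F$-maximization}, J. High Energy Phys. 03 (2014), 135.

\bibitem{GKNW1} J. K. Ghosh, E. Kiritsis, F. Nitti and L. T. Witkowski, {\sl Holographic RG flows on curved manifolds and quantum phase transitions}, J. High Energy Phys. 05 (2018), 034.

\bibitem{GKNW2} J. K. Ghosh, E. Kiritsis, F. Nitti and L. T. Witkowski, {\sl Holographic RG flows on curved manifolds and the $F$-theorem}, J. High Energy Phys. 02 (2019), 055.

\bibitem{GNN} B. Gidas, W.-M. Ni and L. Nirenberg, {\sl Symmetry and related properties via the maximum principle}, Comm. Math. Phys. 68 (1979), 209--243.

\bibitem{dHSS} S. de Haro, K. Skenderis and S. N. Solodukhin, {\sl Holographic reconstruction of spacetime and renormalization in the AdS/CFT correspondence}, Comm. Math. Phys. 217 (2001), 595--622.

\bibitem{Lee} J. M. Lee, {\sl The spectrum of an asymptotically hyperbolic Einstein manifold}, Comm. Anal. Geom. 3 (1995), 253--271.

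\bibitem{LQS} G. Li, J. Qing and Y. Shi, {\sl Gap phenomena and curvature estimates for conformally compact Einstein manifolds}, Trans. Amer. Math. Soc. 369 (2017), 4385--4413.

\bibitem{LM} L. Lindblom and A. K. M. Masood-ul-Alam, {\sl On the spherical symmetry of static stellar models}, Comm. Math. Phys. 162 (1994), 123--145.

\bibitem{Miao} P. Miao, {\sl Positive mass theorem on manifolds admitting corners along a hypersurface}, Adv. Theor. Math. Phys. 6 (2002), 1163--1182.

\bibitem{Q} J. Qing, {\sl On the rigidity for conformally compact Einstein manifolds}, Int. Math. Res. Not. 2003, no. 21, 1141--1153.

\bibitem{Sch} R. Schoen, {\sl Variational theory for the total scalar curvature functional for Riemannian metrics and related topics}, Lecture Notes in Math. 1365, Springer, 1989, 120--154.

\bibitem{SY} R. Schoen and S.-T. Yau, {\sl On the proof of the positive mass conjecture in general relativity}, Comm. Math. Phys. 65 (1979), 45--76.

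\bibitem{ST} Y. Shi and L.-F. Tam, {\sl Positive mass theorem and the boundary behaviors of compact manifolds with nonnegative scalar curvature}, J. Differential Geom. 62 (2002), 79--125.

\bibitem{SWWZ} Y. Shi, W. Wang, G. Wei and J. Zhu, {\sl On the fill-in of nonnegative scalar curvature metrics}, Math. Ann. 379 (2021), 235--270.

\bibitem{Wi2} E. Witten, {\sl A new proof of the positive energy theorem}, Comm. Math. Phys. 80 (1981), 381--402.

\bibitem{Wi} E. Witten, {\sl Anti de Sitter space and holography}, Adv. Theor. Math. Phys. 2 (1998), 253--291.

\end{thebibliography}

\end{document}
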